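\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\title{$k$-Dyck tilings above an arbitrary path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\D{\mathcal{D}}
\newcommand\kD{\D^{(k)}}
\newcommand\kS{\mathfrak{S}^{(k)}}
\newcommand\PP{\mathcal{P}}
\newcommand\A{\mathcal{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\INC{\mathrm{INC}}
\newcommand\tiles{\mathrm{tiles}}
\newcommand\area{\mathrm{area}}
\newcommand\art{\mathrm{art}}
\newcommand\inv{\mathrm{inv}}
\newcommand\code{\mathrm{code}}
\newcommand\lm{\lambda/\mu}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

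\begin{document}

\begin{abstract}
Josuat-Verg\`es and Kim introduced $k$-Dyck tilings and enumerated those whose lower path is a given zigzag path. We enumerate them for every lower path, by means of a bijection with flagged labelings of a plane forest. It follows that they are in bijection with an interval in the weak order on $k$-Stirling permutations. We determine all lower paths for which there is a hook length formula, and prove that the hook product is always a lower bound for the number of tilings. We then show that the coefficients of the generating function satisfy inequalities of Bj\"orner--Ekedahl type. We also enumerate rational Dyck tilings above an arbitrary path.
\end{abstract}

\maketitle

\section{Introduction}

Cover-inclusive Dyck tilings come from two sources: the work of Kenyon and Wilson \cite{KW} on the double-dimer model, and the work of Shigechi and Zinn-Justin \cite{SZJ} on parabolic Kazhdan--Lusztig polynomials. Josuat-Verg\`es and Kim \cite{JVK} defined a Fuss--Catalan version, the $k$-Dyck tilings. They counted these tilings for every fixed upper path, but only for a special family of lower paths.

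The aim of this paper is to remove the restriction on the lower path.

Fix $k\ge1$. A \emph{$k$-Dyck path of size $n$} goes from $(0,0)$ to $(kn,n)$ with up steps $u=(0,1)$ and down steps $d=(1,0)$, and stays weakly above the line $y=x/k$. For such a path $\lambda$, let $\ell_v$ be the $x$-coordinate of its $v$th up step. The numbers $\ell_v$ are the row lengths of the Young diagram to the northwest of $\lambda$, and we put $|\lambda|=\ell_1+\dots+\ell_n$.

A \emph{$k$-Dyck tile} is a ribbon whose cell centers trace a translate of a $k$-Dyck path, possibly of size $0$. Let $\mu$ be a $k$-Dyck path of size $n$ weakly above $\lambda$. A tiling of the region $\lm$ between the two paths is \emph{cover-inclusive} if each tile, once shifted by $(1,-1)$, lies entirely below $\lambda$ or inside a single tile. A \emph{$k$-Dyck tiling} is a cover-inclusive tiling by $k$-Dyck tiles; see Figure~\ref{fig:bij}. As in \cite{JVK}, we write $\kD(\lm)$ for the set of these tilings, we replace a path by $*$ when it is allowed to vary, and we set
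\[
\art_k(D)=\frac{k\cdot\area(D)+\tiles(D)}{k+1},
\]
where $\area(D)$ and $\tiles(D)$ are the numbers of cells and of tiles of $D$. Our object of study is
\[
Z_\lambda(q)=\sum_{D\in\kD(\lambda/*)}q^{\art_k(D)}.
\]
We write $[n]=\{1,\dots,n\}$ and $[n]_q=(1-q^n)/(1-q)$, and use the corresponding $q$-factorials and $q$-binomial coefficients.

Two product formulas are known. If $k=1$, then
\begin{equation}\label{eq:KW}
Z_\lambda(q)=\frac{[n]_q!}{\prod_{v}[h_v]_q},
\end{equation}
where the $h_v$ are the hook lengths of the plane forest of $\lambda$. This was conjectured in \cite{KW} and proved by Kim \cite{Kim}. Kim, M\'esz\'aros, Panova and Wilson \cite{KMPW} reduced it bijectively to the hook length formula of Bj\"orner and Wachs \cite{BW}. If $k$ is arbitrary and $\lambda$ is the zigzag path $u^{n_0}d^{kn_0}\cdots u^{n_s}d^{kn_s}$, then by \cite[Theorem~3.3]{JVK},
\begin{equation}\label{eq:JVK}
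Z_\lambda(q)=\prod_{i=1}^s\qbinom{k(n_0+\dots+n_{i-1})+n_i}{n_i}.
\end{equation}
Josuat-Verg\`es and Kim asked for a bijective proof of \eqref{eq:JVK}. They also exhibited two lower paths with $71$ and $607$ tilings, as evidence against a general hook length formula.

The closest later work is that of Shigechi. In \cite{S21} he defined rational Dyck tilings, decomposed them into tuples of ordinary Dyck tilings, and expressed their generating functions through the inverse of an incidence matrix. He related labeled trees to $k$-Dyck tilings above the lowest path in \cite{S22}, and in \cite[Section~7]{S24} to rational tilings above paths obtained by stretching an ordinary Dyck path, a class which contains the zigzag paths. To our knowledge, no formula for $Z_\lambda(q)$ with $k\ge2$ and $\lambda$ arbitrary has been given.

In this paper we first attach a plane forest $F_\lambda$ on the vertex set $[n]$ to every $k$-Dyck path $\lambda$, and prove bijectively (Theorem~\ref{thm:main}) that
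\begin{equation}\label{eq:main}
Z_\lambda(q)=\sum_{m}q^{(\ell_1-m_1)+\dots+(\ell_n-m_n)}.
\end{equation}
The sum is over the labelings of $F_\lambda$ by integers $0\le m_v\le\ell_v$ that weakly increase from the roots to the leaves. The bijection also keeps track of the upper path and of the number of tiles. For a zigzag path the forest is a union of chains, and we get a bijective proof of \eqref{eq:JVK}.

We then draw three consequences. First, $Z_\lambda(q)$ is the inversion generating function of an interval in the weak order on $k$-Stirling permutations (Theorem~\ref{thm:weak}); such a description is given in \cite{JVK} only for $k=1$. Second, the number of tilings is at least $\prod_v(\ell_v+h_v)/h_v$. Equality holds exactly when $Z_\lambda(q)$ is a quotient of products of $q$-integers, and we list the paths for which this happens (Theorem~\ref{thm:hook}). Third, the coefficients $c_i$ of $Z_\lambda(q)$ satisfy $c_i\ge c_j$ whenever $i\le j$ and $i+j\ge|\lambda|$ (Theorem~\ref{thm:ineq}).

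Finally, for rational Dyck tilings above an arbitrary path, we give a transfer matrix formula for the joint distribution of the area and the number of tiles.

\section{Tilings between two fixed paths}\label{sec:two}

In this section we fix both paths and encode a tiling by a labeling of a forest. For ordinary Dyck tilings this is due to Shigechi and Zinn-Justin \cite{SZJ}, and the labelings are those of Lascoux and Sch\"utzenberger \cite{LS}. We extend their encoding in a setting that also covers rational tilings.

Let $a,b$ be coprime positive integers. The \emph{height} of a path starts at $0$, increases by $b$ at each up step, and decreases by $a$ at each down step. An \emph{$(a,b)$-Dyck path} is a path whose height is never negative and ends at $0$. It is \emph{prime} if it is nonempty and its height is positive except at the two ends. Fix a set $W$ of prime $(a,b)$-Dyck paths. A \emph{$W$-tile} is a ribbon whose cell centers trace a concatenation of zero or more elements of $W$. We denote by $\D^W(\lm)$ the set of cover-inclusive tilings of $\lm$ by $W$-tiles. If $(a,b)=(1,k)$ and $W$ contains all prime paths, this set is $\kD(\lm)$.

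Let $\lambda=\lambda_1\cdots\lambda_N$ be an $(a,b)$-Dyck path. A \emph{block} is an interval $\{s+1,\dots,t\}\subseteq[N]$ such that $\lambda_{s+1}\cdots\lambda_t\in W$. Two blocks are nested or disjoint. Indeed, if $\{s+1,\dots,t\}$ and $\{s'+1,\dots,t'\}$ were blocks with $s<s'<t<t'$, the height after $s'$ steps would be both larger and smaller than the height after $t$ steps. So the blocks, ordered by inclusion, form a plane forest $F_\lambda$ whose roots are the maximal blocks. Let $B(p)$ be the smallest block containing $p$, if there is one. If $p$ is the first element of a block $B$, then $B(p)=B$, because a prime path has no prime proper prefix.

A \emph{weakly increasing labeling} of a forest assigns a nonnegative integer to each vertex, in such a way that no vertex has a smaller label than its parent. Given such a labeling $(e_B)$ of $F_\lambda$, we put $e(p)=e_{B(p)}$, and $e(p)=0$ if $p$ lies in no block.

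Let $\mu$ be a path weakly above $\lambda$ with the same endpoints. For $0\le i\le N$, let $T_i\ge0$ be the number of up steps in $\mu_1\cdots\mu_i$ minus the number of up steps in $\lambda_1\cdots\lambda_i$. The \emph{capacity} of the block $\{s+1,\dots,t\}$ is $\min(T_s,\dots,T_t)$.

\begin{prop}\label{prop:two}
There is a bijection between $\D^W(\lm)$ and the weakly increasing labelings $(e_B)$ of $F_\lambda$ in which each label is at most the capacity of its block. It satisfies
\[
\area(D)-\tiles(D)=\sum_{p=1}^N e(p).
\]
\end{prop}

\begin{proof}
Let $P_0,\dots,P_N$ be the lattice points of $\lambda$. We denote by $(i,r)$ the cell with lower right corner $P_i+(r-1)(-1,1)$, and call $r$ its \emph{level}. The region $\lm$ consists of the cells $(i,r)$ with $1\le r\le T_i$. A cell $(i,r)$ is below $\lambda$ if and only if $r\le0$, and the shift by $(1,-1)$ sends $(i,r)$ to $(i,r-1)$.

Let $D\in\D^W(\lm)$. We claim that all cells of a tile have the same level, and argue by induction on the lowest level $r$ in the tile. If $r=1$, the shifted tile has a cell outside $\lm$. It must then lie entirely below $\lambda$, so all levels in the tile equal $1$. If $r>1$, the shifted tile lies in a tile whose lowest level is less than $r$, and the claim follows.

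Thus each tile has the form $\{(i,r):s\le i\le t\}$, and its centers trace $\lambda_{s+1}\cdots\lambda_t$. We say that it \emph{covers} $s+1,\dots,t$. Let $e(p)$ be the number of tiles covering $p$. Clearly $\sum_pe(p)=\area(D)-\tiles(D)$. By the cover-inclusive property, the tiles covering $p$ have levels $1,\dots,e(p)$. Hence, for $r\ge1$, the cells $(p-1,r)$ and $(p,r)$ lie in a common tile if and only if $p$ belongs to $S_r=\{p:e(p)\ge r\}$. So the function $e$ determines $D$, and it has the following properties:
\begin{enumerate}
\item[(i)] $0\le e(p)\le\min(T_{p-1},T_p)$ for all $p$;
\item[(ii)] for each $r\ge1$, the set $S_r$ is a union of blocks.
\end{enumerate}

Conversely, suppose that $e$ satisfies (i) and (ii). Each maximal interval $\{s+1,\dots,t\}$ of $S_r$ is a disjoint union of blocks, so $\{(i,r):s\le i\le t\}$ is a $W$-tile. By (i) it lies in $\lm$. These tiles are disjoint, and we complete them to a tiling with single cells. The tiling is cover-inclusive because $S_{r+1}\subseteq S_r$, and it gives back $e$.

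Now (ii) says that $e(p)=0$ if $p$ lies in no block, and that otherwise $e(p')\ge e(p)$ for all $p'\in B(p)$. Since every block is of the form $B(p)$, this means that $e$ comes from a unique weakly increasing labeling $(e_B)$. If (i) holds, then $e_B\le e(p)\le\min(T_{p-1},T_p)$ for all $p\in B$, so $e_B$ is at most the capacity of $B$. Conversely, the capacity bound for $B(p)$ gives (i) at $p$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Dyck tilings and flagged labelings of forests}

From now until Section~\ref{sec:rat}, $\lambda$ is a $k$-Dyck path of size $n\ge1$, and $W$ is the set of all prime $k$-Dyck paths.

The $v$th up step of $\lambda$ is in position $p_v=\ell_v+v$. Since a down step lowers the height by $1$, this up step begins exactly one block $B_v$, which ends at the first return to the starting height. We identify $B_v$ with $v$, so that $F_\lambda$ has vertex set $[n]$. The \emph{hook length} $h_v$ is the number of vertices of the subtree rooted at $v$. These vertices are $v,v+1,\dots,v+h_v-1$. The steps in $B_v$ form a word
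\begin{equation}\label{eq:block}
u\,A_1\,d\,A_2\,d\cdots A_k\,d,
\end{equation}
where $A_1,\dots,A_k$ are $k$-Dyck paths, possibly empty. The children of $v$ are the prime components of the $A_j$, and the positions $p$ with $B(p)=B_v$ are those of the $k+1$ displayed letters.

\begin{defn}
For a sequence $c=(c_1,\dots,c_n)$ of integers, let $\PP_\lambda(c)$ be the set of weakly increasing labelings $m$ of $F_\lambda$ with $m_v\le c_v$ for all $v$. We call them \emph{flagged labelings} and write $|m|=\sum_v m_v$.

Let $\INC(\lambda)$ be the set of sequences $z=(z_1,\dots,z_n)$ of distinct positive integers such that $z_v\le p_v$ for all $v$, and $z_w<z_v$ whenever $w$ is the parent of $v$. Let $\inv(z)$ be the number of pairs $w<v$ with $z_w>z_v$.
\end{defn}

Up to a shift of the labels, flagged labelings are instances of the bounded $P$-partitions studied by Assaf and Bergeron \cite{AB}.

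For a set $X$ of positive integers, put $c^X_v=|X\cap[p_v]|-v$. If $X$ is the set of positions of the up steps of $\mu$, then $c^X_v=T_{p_v}$.

\begin{lem}\label{lem:two}
Let $\mu$ be weakly above $\lambda$, and let $X$ be the set of positions of its up steps. Proposition~\ref{prop:two} gives a bijection $D\mapsto e$ from $\kD(\lm)$ to $\PP_\lambda(c^X)$, and
\[
\tiles(D)=\area(D)-(k+1)|e|,\qquad \art_k(D)=\area(D)-|e|.
\]
\end{lem}

\begin{proof}
We must check that the bounds $e_v\le T_{p_v}$ imply condition (i) in the proof of Proposition~\ref{prop:two}. Note that $T$ weakly decreases along the up steps of $\lambda$ and weakly increases along its down steps. This settles the case $p=p_v$. If $\lambda_p$ is a down step, let $p_w$ be the position of the last up step before it. Then $p_w\in B(p)$, so $e(p)\le e_w\le T_{p_w}\le T_{p-1}\le T_p$. The two formulas follow from $\sum_pe(p)=(k+1)|e|$.
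\end{proof}

It remains to sum over $\mu$. The idea is to read $e$ as the Lehmer code of a sequence $z$ relative to $X$, and then to compute the code of the same sequence relative to the set of all positive integers. For a sequence $z$ of distinct elements of $X$, define $\code^X(z)$ by
\[
\code^X(z)_v=\bigl|\{x\in X\setminus\{z_1,\dots,z_{v-1}\}:x<z_v\}\bigr|.
\]

\begin{lem}\label{lem:code}
For every finite or infinite set $X$ of positive integers, $\code^X$ is a bijection from $\INC(\lambda)\cap X^n$ to $\PP_\lambda(c^X)$.
\end{lem}

\begin{proof}
We build $z$ and its code $m$ one entry at a time. Suppose that $z_1,\dots,z_{v-1}\in X$ satisfy the conditions defining $\INC(\lambda)$ and have code $m_1,\dots,m_{v-1}$. Let $x_0<x_1<\cdots$ be the elements of $X\setminus\{z_1,\dots,z_{v-1}\}$. Choosing $z_v=x_j$ amounts to choosing $m_v=j$, so it suffices to show that the conditions on $z_v$ match the conditions on $m_v$.

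Since $z_1,\dots,z_{v-1}<p_v$, exactly $c^X_v+1$ of the $x_j$ are at most $p_v$. Hence $x_j$ exists and is at most $p_v$ if and only if $0\le j\le c^X_v$.

Suppose that $v$ has a parent $w$. The vertices $w+1,\dots,v-1$ are descendants of $w$, so $z_w,\dots,z_{v-1}$ are all at least $z_w$. Therefore exactly $m_w$ of the $x_j$ are smaller than $z_w$. Hence $x_j>z_w$ if and only if $j\ge m_w$.
\end{proof}

We can now prove our main result. Write $\ell=(\ell_1,\dots,\ell_n)$.

\begin{thm}\label{thm:main}
For every $k$-Dyck path $\lambda$ there are bijections
\[
\kD(\lambda/*)\longrightarrow\INC(\lambda)\longrightarrow\PP_\lambda(\ell),\qquad D\mapsto z\mapsto m,
\]
such that the up steps of the upper path of $D$ are in positions $z_1,\dots,z_n$, and
\[
\area(D)=\sum_{v}(p_v-z_v),\qquad \tiles(D)=\area(D)-(k+1)\inv(z),\qquad \art_k(D)=|\lambda|-|m|.
\]
In particular, \eqref{eq:main} holds.
\end{thm}

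\begin{proof}
An $n$-element set $X$ of positive integers is the set of up step positions of a $k$-Dyck path $\mu$ weakly above $\lambda$ if and only if $|X\cap[p_v]|\ge v$ for all $v$. The set of entries of any $z\in\INC(\lambda)$ has this property. For each such $X$, Lemmas~\ref{lem:two} and~\ref{lem:code} give a bijection $D\mapsto e\mapsto z$ from $\kD(\lm)$ to the set of $z\in\INC(\lambda)$ whose set of entries is $X$. Together these form the first bijection.

The area of $\lm$ is $\sum_vp_v-\sum_{x\in X}x$. Since $X=\{z_1,\dots,z_n\}$, the number $e_v$ counts the $w>v$ with $z_w<z_v$. Thus $|e|=\inv(z)$, and Lemma~\ref{lem:two} gives the formula for $\tiles(D)$.

The second bijection is Lemma~\ref{lem:code} for the set of all positive integers, for which the bounds are $p_v-v=\ell_v$. Explicitly,
\[
m_v=z_v-1-|\{w<v:z_w<z_v\}|=z_v-v+|\{w<v:z_w>z_v\}|.
\]
Hence $|\lambda|-|m|=\sum_v(p_v-z_v)-\inv(z)=\area(D)-|e|=\art_k(D)$.
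\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.42]
\draw[gray,dotted] (0,0) grid (10,5);
\draw[gray] (0,0)--(10,5);
\fill[gray!30] (1,2)--(1,4)--(4,4)--(4,3)--(2,3)--(2,2)--cycle;
\draw[very thick] (0,0)--(0,1)--(2,1)--(2,3)--(4,3)--(4,5)--(10,5);
\draw[very thick] (0,1)--(0,2)--(1,2)--(1,4)--(3,4)--(3,5)--(4,5);
\draw[very thick] (1,1)--(1,2)--(2,2) (3,4)--(4,4);
\node at (11.7,2.5) {$\mapsto$};
\begin{scope}[shift={(14,1)}]
\draw[thick] (1.5,1.5)--(2.5,0)--(3.5,1.5)--(3.5,3);
\fill (0,0) circle (.15) (2.5,0) circle (.15) (1.5,1.5) circle (.15)
 (3.5,1.5) circle (.15) (3.5,3) circle (.15);
\node[below] at (0,0) {$1$}; \node[below] at (2.5,0) {$2$};
\node[left] at (1.5,1.5) {$5$}; \node[right] at (3.5,1.5) {$4$};
\node[right] at (3.5,3) {$8$};
\end{scope}
\node at (20.5,2.5) {$\mapsto$};
\begin{scope}[shift={(22.8,1)}]
\draw[thick] (1.5,1.5)--(2.5,0)--(3.5,1.5)--(3.5,3);
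\fill (0,0) circle (.15) (2.5,0) circle (.15) (1.5,1.5) circle (.15)
 (3.5,1.5) circle (.15) (3.5,3) circle (.15);
\node[below] at (0,0) {$0$}; \node[below] at (2.5,0) {$0$};
\node[left] at (1.5,1.5) {$2$}; \node[right] at (3.5,1.5) {$1$};
\node[right] at (3.5,3) {$3$};
\end{scope}
\end{tikzpicture}
\caption{The bijections $D\mapsto z\mapsto m$ for a $2$-Dyck tiling with $\art_2(D)=6$. Here $\ell=(0,2,2,4,4)$, $e=(0,0,1,0,0)$, $z=(1,2,5,4,8)$ and $m=(0,0,2,1,3)$.}
\label{fig:bij}
\end{figure}

The sum \eqref{eq:main} can be evaluated along the forest. If $w$ is a child of $v$, put $\delta_w=\ell_w-\ell_v\ge0$. For integers $x\ge0$, define polynomials $G_v(x)$ in $q$ by
\begin{equation}\label{eq:rec}
G_v(x)=\sum_{y=0}^xq^y\prod_{w\text{ child of }v}G_w(y+\delta_w).
\end{equation}
Let $\Delta_v$ be the sum of $\ell_w-\ell_v$ over all descendants $w$ of $v$. Then $\Delta_v=\sum_w(h_w\delta_w+\Delta_w)$, where $w$ runs over the children of $v$, and $G_v(x)$ has degree $h_vx+\Delta_v$.

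\begin{cor}\label{cor:rec}
Let $R$ be the set of roots of the forest obtained from $F_\lambda$ by deleting the vertices with $\ell_v=0$. Then
\[
Z_\lambda(q)=\prod_{v\in R}G_v(\ell_v),\qquad |\lambda|=\sum_{v\in R}(h_v\ell_v+\Delta_v).
\]
\end{cor}

\begin{proof}
Consider the weakly increasing labelings of the subtree rooted at $v$ with $m_w\le x+\ell_w-\ell_v$ for all $w$, weighted by $\prod_wq^{x+\ell_w-\ell_v-m_w}$. Putting $y=x-m_v$ and subtracting $m_v$ from all labels, we see that their generating function satisfies \eqref{eq:rec}. So it equals $G_v(x)$. In \eqref{eq:main}, a vertex with $\ell_v=0$ has label $0$, as do its ancestors, and it imposes no condition on its descendants. This gives the first formula. The second follows from the definition of $\Delta_v$.
\end{proof}

For example, the lower path in Figure~\ref{fig:bij} has
\[
Z_\lambda(q)=\sum_{y=0}^2q^y[y+1]_q\qbinom{y+4}{2},\qquad Z_\lambda(1)=6+20+45=71.
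\]
For $k=2$ and $\ell=(0,2,2,4,4,8)$, the vertex $2$ has one more child, which contributes a factor $[y+7]_q$ to the summand. We get $42+160+405=607$ tilings. These are the two numbers found in \cite{JVK}.

\begin{defn}
Write $\lambda=u^{n_0}d^{r_0}u^{n_1}d^{r_1}\cdots u^{n_s}d^{r_s}$ with positive exponents. We call $\lambda$ a \emph{generalized zigzag path} if $r_i\ge kn_i$ for $1\le i\le s$.
\end{defn}

The case $r_i=kn_i$ of the next corollary is \eqref{eq:JVK}, so it answers \cite[Problem~1]{JVK}.

\begin{cor}\label{cor:zigzag}
Let $\lambda$ be a generalized zigzag path. There is a bijection from $\kD(\lambda/*)$ to the $s$-tuples of partitions in which the $i$th partition fits in an $n_i\times(r_0+\dots+r_{i-1})$ rectangle. It sends $\art_k$ to the total size, and so
\[
Z_\lambda(q)=\prod_{i=1}^s\qbinom{r_0+\dots+r_{i-1}+n_i}{n_i}.
\]
\end{cor}

\begin{proof}
The first $n_0$ vertices have label $0$. For $i\ge1$, the factor $u^{n_i}d^{kn_i}$ is a block. Its vertices form a chain with no other descendants, on which $\ell_v=r_0+\dots+r_{i-1}$. The numbers $\ell_v-m_v$ along this chain are the parts of the $i$th partition.
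\end{proof}

\section{\texorpdfstring{$k$}{k}-Stirling permutations and the weak order}

In this section we interpret Theorem~\ref{thm:main} in terms of Stirling permutations, which go back to Gessel and Stanley \cite{GS}. We use the conventions of \cite{JVK}.

The set $\kS_n$ of \emph{$k$-Stirling permutations} consists of the words with $k$ copies of each letter of $[n]$ in which no letter larger than $i$ stands between two copies of $i$. For $i<j$, let $N_\pi(j,i)$ be the number of copies of $j$ to the left of the copies of $i$ in $\pi$. The number of \emph{$k$-inversions} is $\inv_k(\pi)=\sum_{i<j}N_\pi(j,i)$. The \emph{weak order} is defined by
\[
\pi\preceq\sigma\quad\Longleftrightarrow\quad N_\pi(j,i)\le N_\sigma(j,i)\text{ for all }i<j.
\]
This is the $s$-weak order of Ceballos and Pons \cite{CP} for $s=(k,\dots,k)$.

Put $\bar v=n+1-v$. Every $\pi\in\kS_n$ is obtained in a unique way from the empty word by inserting $k$ consecutive copies of $\bar v$, for $v=1,\dots,n$ in this order. Let $y_v(\pi)$ be the number of letters to the left of the $v$th insertion when it is made. Then $\pi\mapsto y(\pi)$ is a bijection from $\kS_n$ to the integer sequences with $0\le y_v\le k(v-1)$, and $\inv_k(\pi)=\sum_vy_v(\pi)$.

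Let $\sigma_\lambda$ be the element with $y(\sigma_\lambda)=\ell$. By \cite[Proposition~4.8]{JVK}, there is a unique $132$-avoiding element of $\kS_n$ whose $k$-inversions form the Young diagram of $\lambda$. Since $y_v$ counts the $k$-inversions in row $\bar v$, this element is $\sigma_\lambda$.

\begin{thm}\label{thm:weak}
For every $k$-Dyck path $\lambda$, there is a bijection from $\kD(\lambda/*)$ to the interval $\{\pi\in\kS_n:\pi\preceq\sigma_\lambda\}$ which sends $\art_k$ to $\inv_k$. Thus
\[
\sum_{D\in\kD(\lambda/*)}q^{\art_k(D)}=\sum_{\pi\preceq\sigma_\lambda}q^{\inv_k(\pi)}.
\]
\end{thm}

\begin{proof}
Write $\sigma=\sigma_\lambda$, and for $\pi\in\kS_n$ put $m_v=\ell_v-y_v(\pi)\le\ell_v$. As $\ell_v\le k(v-1)$, every element of $\PP_\lambda(\ell)$ arises from a unique $\pi$. By Theorem~\ref{thm:main}, it suffices to show that $\pi\preceq\sigma$ if and only if $m\in\PP_\lambda(\ell)$.

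Let $H_v=k(v-1)-\ell_v$ be the starting height of the $v$th up step. The $v$th insertion in $\pi$ is made with $H_v+m_v$ letters on its right. For $w<v$, let $R_\pi(w,v)=k-N_\pi(\bar w,\bar v)$ be the number of copies of $\bar w$ to the right of the copies of $\bar v$.

We first describe $\sigma$. Read the down steps of $\lambda$ in order, and write $\bar v$ for a step in a position $p$ with $B(p)=B_v$. By \eqref{eq:block} this word is a $k$-Stirling permutation. The larger letters preceding the first $\bar v$ come from the $\ell_v$ down steps before $p_v$, so the word is $\sigma$. Consequently $R_\sigma(w,v)=0$ if $w$ is not an ancestor of $v$, and $R_\sigma(w,v)=k+1-j$ if $B_v$ lies in the factor $A_j$ of $B_w$.

Let $(C_v)$ be the condition that $R_\pi(w,v)\ge R_\sigma(w,v)$ for all $w<v$. Then $\pi\preceq\sigma$ if and only if all $(C_v)$ hold. If $v$ is a root, then $(C_v)$ always holds, and so does $m_v\ge0$ because $H_v=0$. By induction on $v$, it remains to prove the following: if $v$ has parent $w$ and $(C_1),\dots,(C_{v-1})$ hold, then $(C_v)$ is equivalent to $m_v\ge m_w$.

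Let $r=R_\sigma(w,v)\ge1$. By \eqref{eq:block} we have $H_v=H_w+r$. Just after the $w$th insertion, the suffix starting at the $r$th copy of $\bar w$ from the right has length $r+H_w+m_w=H_v+m_w$. For $w<w'<v$ we have $R_\pi(w,w')\ge R_\sigma(w,w')\ge r$. So this suffix is unchanged until the $v$th insertion, which is made with $H_v+m_v$ letters on its right. Hence $R_\pi(w,v)\ge r$ if and only if $m_v\ge m_w$.

Finally, suppose that $R_\pi(w,v)\ge r$, and let $w'$ be a proper ancestor of $w$. Since the copies of $\bar v$ precede the last $\bar w$, we have
\[
R_\pi(w',v)\ge R_\pi(w',w)\ge R_\sigma(w',w)=R_\sigma(w',v).
\]
So $(C_v)$ holds.
\end{proof}

By \cite[Theorem~4.11]{JVK}, the tilings with \emph{upper} path $\lambda$ correspond to the elements above $\sigma_\lambda$ in the $k$-Bruhat order. The same $132$-avoiding permutation therefore governs both enumeration problems, for every $k$.

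\section{Hook length formulas for \texorpdfstring{$k$}{k}-Dyck tilings}

We now decide when the nested sums \eqref{eq:rec} collapse to a product.

Let $w_1<\dots<w_s$ be the children of a vertex $v$. The blocks of $w_1,\dots,w_{i-1}$ lie between the positions $p_v$ and $p_{w_i}$, so
\begin{equation}\label{eq:gap}
\delta_{w_i}\ge k(h_{w_1}+\dots+h_{w_{i-1}})\ge h_{w_1}+\dots+h_{w_{i-1}}.
\end{equation}
We call $v$ \emph{tight} if $\delta_{w_i}=h_{w_1}+\dots+h_{w_{i-1}}$ for all $i$. If $k=1$, every vertex is tight by \eqref{eq:block}. If $k\ge2$, a vertex is tight if and only if it is a leaf, or it has a single child $w$ and $\delta_w=0$.

Let $g_v(x)$ be the value of $G_v(x)$ at $q=1$, and let $f_v(y)=\prod_ig_{w_i}(y+\delta_{w_i})$. The \emph{mean} of a nonzero polynomial $G$ with nonnegative coefficients is $G'(1)/G(1)$. The mean of a product is the sum of the means. Let $E_v(x)$ be the mean of $G_v(x)$.

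\begin{lem}\label{lem:mean}
For every vertex $v$ and every $x\ge0$, the following hold.
\begin{enumerate}
\item[(a)] $h_vg_v(x)\ge(x+h_v)f_v(x)$. The inequality is strict if $x\ge1$ and $v$ is not tight.
\item[(b)] $(x+1)g_v(x+1)\le(x+1+h_v)g_v(x)$.
\item[(c)] $2E_v(x)\le h_vx+\Delta_v$. The inequality is strict if $x\ge1$ and some vertex of the subtree rooted at $v$ is not tight.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $h_v$ and drop the subscript $v$. Note that $g(x)=f(0)+\dots+f(x)$, and put $g(-1)=0$. By (b) for the children and \eqref{eq:gap},
\[
\frac{f(y+1)}{f(y)}\le\prod_{i=1}^s\Bigl(1+\frac{h_{w_i}}{y+1+\delta_{w_i}}\Bigr)
\le\prod_{i=1}^s\frac{y+1+h_{w_1}+\dots+h_{w_i}}{y+1+h_{w_1}+\dots+h_{w_{i-1}}}=\frac{y+h}{y+1}.
\]
The second inequality is strict if $v$ is not tight. Thus $(y+1)f(y+1)-yf(y)\le hf(y)$, and summing over $0\le y<x$ gives
\begin{equation}\label{eq:key}
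xf(x)\le hg(x-1),
\end{equation}
strictly if $x\ge1$ and $v$ is not tight. Adding $hf(x)$ to both sides gives (a). Since $f(x+1)=g(x+1)-g(x)$, inequality \eqref{eq:key} at $x+1$ is (b).

Summing \eqref{eq:key} once more, we get
\[
\sum_{y=0}^xyf(y)\le h\sum_{y=0}^{x-1}g(y)=h\sum_{y=0}^x(x-y)f(y),
\]
that is, $(h+1)\sum_{y=0}^xyf(y)\le hxg(x)$. By (c) for the children, twice the mean of the $y$th term of \eqref{eq:rec} is at most $2y+(h-1)y+\Delta$. Therefore
\[
2E(x)\le\frac1{g(x)}\sum_{y=0}^xf(y)\bigl((h+1)y+\Delta\bigr)\le hx+\Delta.
\]
Let $x\ge1$. If $v$ is not tight, the second inequality is strict. If a proper descendant of $v$ is not tight, the first inequality is strict because of the term $y=x$.
\end{proof}

\begin{thm}\label{thm:hook}
For every $k$-Dyck path $\lambda$ of size $n$,
\begin{equation}\label{eq:bound}
|\kD(\lambda/*)|\ge\prod_{v=1}^n\frac{\ell_v+h_v}{h_v}.
\end{equation}
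Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] Equality holds in \eqref{eq:bound}.
\item[(ii)] $Z_\lambda(q)=\prod_{v=1}^n[\ell_v+h_v]_q/[h_v]_q$.
\item[(iii)] $Z_\lambda(q)$ is a quotient of two products of $q$-integers.
\item[(iv)] $Z_\lambda(q)=q^{|\lambda|}Z_\lambda(1/q)$.
\item[(v)] $k=1$, or $\lambda$ is a generalized zigzag path.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(*)$ be the condition that every vertex with $\ell_v>0$ is tight.

Lemma~\ref{lem:mean}(a) with $x=\ell_v$ reads $g_v(\ell_v)\ge\frac{\ell_v+h_v}{h_v}\prod_ig_{w_i}(\ell_{w_i})$. Multiplying over the vertices with $\ell_v>0$ and using Corollary~\ref{cor:rec}, we obtain \eqref{eq:bound}, and we see that (i) implies $(*)$. If (iv) holds, then $Z_\lambda(q)$ has mean $|\lambda|/2$, so $(*)$ holds by Corollary~\ref{cor:rec} and Lemma~\ref{lem:mean}(c). Clearly (ii) implies (i) and (iii). Also (iii) implies (iv), because $q$-integers are palindromic and $Z_\lambda(q)$ has degree $|\lambda|$.

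Next we show that $(*)$ implies (ii). We claim that if all vertices $w$ of the subtree rooted at $v$ are tight, then
\[
G_v(x)=\frac{[x+1]_q[x+2]_q\cdots[x+h_v]_q}{\prod_w[h_w]_q}.
\]
By induction and tightness, the product in \eqref{eq:rec} equals $[y+1]_q\cdots[y+h_v-1]_q/\prod_{w\ne v}[h_w]_q$. The claim then follows from the telescoping sum
\[
\sum_{y=0}^xq^y[y+1]_q\cdots[y+h-1]_q=\frac{[x+1]_q\cdots[x+h]_q}{[h]_q}.
\]
Comparing the two expressions at $x=y=\ell_v$ gives $G_v(\ell_v)=\frac{[\ell_v+h_v]_q}{[h_v]_q}\prod_iG_{w_i}(\ell_{w_i})$, and (ii) follows from Corollary~\ref{cor:rec}.

It remains to compare $(*)$ with (v). Both hold if $k=1$, so let $k\ge2$. By the description of tight vertices, $(*)$ says that each vertex $v$ with $\ell_v>0$ is the root of a subtree which is a chain with $\ell$ constant. Equivalently, the steps in $B_v$ form the word $u^{h_v}d^{kh_v}$. This holds for all such $v$ if and only if each maximal run $u^{n_i}$ other than the first is followed by at least $kn_i$ down steps.
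\end{proof}

\begin{remark}
If $k=1$, then $\ell_v+h_v$ is the number of down steps up to the end of $B_v$, and it takes each value in $[n]$ once. So (ii) becomes \eqref{eq:KW}, which was not used in the proof.
\end{remark}

\section{Inequalities between the coefficients}

By Theorem~\ref{thm:hook}, the polynomial $Z_\lambda(q)$ is in general not palindromic. For the lower path in Figure~\ref{fig:bij}, its coefficients are
\[
1,\ 2,\ 5,\ 6,\ 9,\ 9,\ 10,\ 9,\ 8,\ 5,\ 4,\ 2,\ 1.
\]
In this section we show that the asymmetry always goes in the same direction.

\begin{thm}\label{thm:ineq}
Let $c_i$ be the number of tilings $D\in\kD(\lambda/*)$ with $\art_k(D)=i$. Then $c_i\ge c_j$ whenever $i\le j$ and $i+j\ge|\lambda|$.
\end{thm}

If $k>\ell_n$, then $F_\lambda$ is a chain and $c_i$ counts the partitions of $|\lambda|-i$ contained in the Young diagram of $\lambda$. In that case the theorem is the Grassmannian case of the inequalities of Bj\"orner and Ekedahl \cite{BE} for Bruhat intervals. For $k=1$ it amounts to the unimodality of \eqref{eq:KW}. Our proof lifts \eqref{eq:rec} to modules and applies the classical $\mathfrak{sl}_2$ method; see for instance \cite{Proctor}.

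An \emph{$L$-space} is a finite-dimensional complex vector space $V=\bigoplus_{i\ge0}V_i$ with a linear map $L$ such that $LV_i\subseteq V_{i+1}$. We call $i$ the \emph{weight} and $\sum_iq^i\dim V_i$ the \emph{character}. On tensor products and symmetric powers, $L$ acts by the Leibniz rule. We say that $V$ is \emph{$N$-Lefschetz} if $L^{N-2i}:V_i\to V_{N-i}$ is bijective for all integers $i\le N/2$. Equivalently, $L$ is the raising operator of an $\mathfrak{sl}_2$-action in which $V_i$ is the eigenspace of the Cartan element for $2i-N$. We say that $V$ is \emph{$N$-good} if it is a quotient, as an $L$-space, of an $N$-Lefschetz space.

By the $\mathfrak{sl}_2$ description, the $x$th symmetric power of an $N$-Lefschetz space is $Nx$-Lefschetz, and the tensor product of an $N$-good and an $N'$-good space is $(N+N')$-good. Moreover,
\begin{equation}\label{eq:good}
\dim V_i\ge\dim V_j\quad\text{if $V$ is $N$-good, $i\le j$ and $i+j\ge N$.}
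\end{equation}
Indeed, in an $N$-Lefschetz space the bijection $V_{N-j}\to V_j$ factors through $V_i$. So $L^{j-i}:V_i\to V_j$ is onto, and this passes to quotients.

Let $\A_h=\mathbb{C}[\xi_0,\dots,\xi_h]$, where $\xi_i$ has degree $1$ and weight $i$, and put $\xi(t)=\sum_i\xi_it^i$. We denote the degree $x$ part of a graded module $M$ by $M(x)$, and all our modules live in degrees $x\ge0$. Let $L$ be the derivation of $\A_h$ with $L\xi(t)=\xi'(t)$, that is, $L\xi_i=(i+1)\xi_{i+1}$ for $i<h$ and $L\xi_h=0$. Then $\A_h(1)$ is $h$-Lefschetz, so $\A_h(x)$ is $hx$-Lefschetz. A graded $\A_h$-module $M$ is \emph{compatible} if each $M(x)$ is an $L$-space, weights add under multiplication, and $L(\alpha\beta)=(L\alpha)\beta+\alpha(L\beta)$ for $\alpha\in\A_h$ and $\beta\in M$.

The next lemma is where \eqref{eq:gap} enters. The idea of pushing a line bundle forward along the multiplication of binary forms is borrowed from Eisenbud and Schreyer \cite{ES}.

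\begin{lem}\label{lem:segre}
Let $s\ge1$, let $h_1,\dots,h_s$ be positive integers with sum $h$, and let $\delta_i\ge h_1+\dots+h_{i-1}$ be integers. For each $i$, let $M_i$ be a graded $\A_{h_i}$-module generated in degree $0$. Make
\[
Q=\bigoplus_{y\ge0}Q(y),\qquad Q(y)=M_1(y+\delta_1)\otimes\dots\otimes M_s(y+\delta_s),
\]
into an $\A_h$-module by letting $\xi_j$ act as the coefficient of $t^j$ in $\xi(t)\otimes\dots\otimes\xi(t)$. Then $Q$ is generated by $Q(0)$. If all $M_i$ are compatible, so is $Q$.
\end{lem}

\begin{proof}
The last assertion is the product rule for $d/dt$. For the first, each $M_i$ is a quotient of a direct sum of copies of $\A_{h_i}$, so we may assume $M_i=\A_{h_i}$.

Let $Y=\mathbb{P}^{h_1}\times\dots\times\mathbb{P}^{h_s}$, and let $\varphi:Y\to\mathbb{P}^h$ be the multiplication of binary forms. This is a finite morphism with $\varphi^*\OO(1)=\OO(1,\dots,1)$. For $\mathcal F=\varphi_*\OO(\delta_1,\dots,\delta_s)$, we therefore have
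\[
H^j(\mathbb{P}^h,\mathcal F(y))=H^j(Y,\OO(y+\delta_1,\dots,y+\delta_s)).
\]
In particular $Q=\bigoplus_{y\ge0}H^0(\mathcal F(y))$ as an $\A_h$-module. By the theorem of Castelnuovo and Mumford \cite[Lecture~14]{Mumford}, if a coherent sheaf $\mathcal F$ on $\mathbb{P}^h$ satisfies $H^j(\mathcal F(-j))=0$ for all $j\ge1$, then $H^0(\OO(1))\otimes H^0(\mathcal F(y))\to H^0(\mathcal F(y+1))$ is onto for all $y\ge0$. So it suffices to prove this vanishing.

The only possible higher cohomology of $\OO(c)$ on $\mathbb{P}^r$ is in degree $r$, and it is nonzero only for $c\le-r-1$. Suppose that $H^j(\mathcal F(-j))\ne0$ with $j\ge1$. By the K\"unneth formula there is a nonempty $I\subseteq[s]$ with $j=\sum_{i\in I}h_i$ and $\delta_i-j\le-h_i-1$ for all $i\in I$. For $i=\max I$ this gives $j>\delta_i+h_i\ge h_1+\dots+h_i\ge j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
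For each vertex $v$, we construct a compatible $\A_{h_v}$-module $M_v$ generated in degree $0$, such that $M_v(x)$ has character $G_v(x)$ and is $(h_vx+\Delta_v)$-good.

If $v$ is a leaf, take $M_v=\A_1$. Otherwise put $h=h_v$. By \eqref{eq:gap}, Lemma~\ref{lem:segre} applies to the modules $M_w$ and the integers $\delta_w$ of the children of $v$. It gives a compatible $\A_{h-1}$-module $Q$ generated by $Q(0)$. The character of $Q(y)$ is $\prod_wG_w(y+\delta_w)$, and $Q(0)$ is $\Delta_v$-good.

Embed $\A_{h-1}$ in $\A_h$ by $\xi_i\mapsto(i+1)\xi_{i+1}$. This embedding commutes with $L$, and it raises the weight of an element of degree $y$ by $y$. Define
\[
M_v=\A_h\otimes_{\A_{h-1}}Q.
\]
For $\alpha\in\A_h$ of weight $i$ and $\beta\in Q(y)$ of weight $j$, give $\alpha\otimes\beta$ the weight $i+j+y$, and put $L(\alpha\otimes\beta)=L\alpha\otimes\beta+\alpha\otimes L\beta$. By the two properties of the embedding these rules are well defined, and they make $M_v$ a compatible module.

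The powers of $\xi_0$ form a basis of $\A_h$ over $\A_{h-1}$, so $M_v(x)=\bigoplus_{y=0}^x\xi_0^{x-y}\otimes Q(y)$. By \eqref{eq:rec}, its character is $G_v(x)$. Since $Q(0)$ generates $Q$, it generates $M_v$. Thus $\A_h(x)\otimes Q(0)\to M_v(x)$ is a surjection of $L$-spaces, and $M_v(x)$ is $(hx+\Delta_v)$-good. This completes the construction.

By Corollary~\ref{cor:rec}, the space $\bigotimes_{v\in R}M_v(\ell_v)$ is $|\lambda|$-good with character $Z_\lambda(q)$. The theorem follows from \eqref{eq:good}.
\end{proof}

\begin{problem}
Construct explicit injections between sets of tilings that prove Theorem~\ref{thm:ineq}.
\end{problem}

\section{Rational Dyck tilings and transfer matrices}\label{sec:rat}

We return to the setting of Section~\ref{sec:two}, so that $\lambda$ is an $(a,b)$-Dyck path with $N$ steps and $W$ is arbitrary. Shigechi's rational Dyck tilings \cite{S21} are the case where $W$ consists of the ordinary prime Dyck paths with $u$ replaced by $u^a$ and $d$ by $d^b$. Note that for $(a,b)=(1,k)$ with $k\ge2$, this choice allows fewer tiles than \cite{JVK}.

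We use matrices indexed by the nonnegative integers. The matrix of an up step has $(i,j)$ entry $q^j$ if $j\in\{i-1,i\}$, and the matrix of a down step has $(i,j)$ entry $q^j$ if $j\in\{i,i+1\}$. All other entries are $0$. The matrix $M_B$ of a block $B$ is defined recursively. Cut $B$ into its children and the remaining single steps, let $K_B$ be the product of the matrices of these pieces from left to right, and put
\[
M_B(i,j)=\sum_{r=0}^{\min(i,j)}(qt)^{r|B|}K_B(i-r,j-r).
\]
All these matrices are banded, so the products are defined. Finally, cut $\lambda$ into its maximal blocks and the remaining single steps, and let $K_\lambda$ be the corresponding product.

\begin{thm}\label{thm:transfer}
For every $(a,b)$-Dyck path $\lambda$, we have
\[
\sum_{D\in\D^W(\lambda/*)}q^{\area(D)}t^{\area(D)-\tiles(D)}=K_\lambda(0,0).
\]
\end{thm}

\begin{proof}
The upper paths $\mu$ correspond to the sequences $T_0,\dots,T_N$ of nonnegative integers with $T_0=T_N=0$ in which $T_p-T_{p-1}$ lies in $\{-1,0\}$ if $\lambda_p=u$, and in $\{0,1\}$ if $\lambda_p=d$. The area of $\lm$ is $\sum_pT_p$.

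A \emph{configuration} on a block $B=\{s+1,\dots,s'\}$ consists of nonnegative integers $T_s,\dots,T_{s'}$ with these increments, together with a weakly increasing labeling of the subtree rooted at $B$ that is bounded by the capacities. Its weight is $\prod_{p\in B}q^{T_p}t^{e(p)}$. We claim that $M_B(i,j)$ is the total weight of the configurations with $T_s=i$ and $T_{s'}=j$. If $e_B=0$, the pieces of $B$ interact only through the values of $T$ at their common ends, so by induction these configurations contribute $K_B(i,j)$. If $e_B=r$, we subtract $r$ from all the $T_p$ and all the labels. This is a bijection onto the configurations with $e_B=0$ and end values $i-r$ and $j-r$, and it divides the weight by $(qt)^{r|B|}$. This proves the claim.

Gluing the pieces of $\lambda$ in the same way and applying Proposition~\ref{prop:two}, we obtain the theorem.
\end{proof}

Since $T_p\le N$, only the indices $0,\dots,N$ contribute to $K_\lambda(0,0)$. Hence the generating function can be computed in time polynomial in $N$.

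Following \cite{S21}, put $\art(D)=(a\cdot\tiles(D)+b\cdot\area(D))/(a+b)$. Shigechi observed in an example that its generating function need not be expressible through $q$-integers. When $a\ge2$, such an expression exists only in the trivial case.

\begin{prop}
Let $a\ge2$. Then $\sum_{D\in\D^W(\lambda/*)}q^{\art(D)}$ is a quotient of two products of $q$-integers if and only if $\lambda$ has at most one factor $du$.
\end{prop}

\begin{proof}
As before, let $|\lambda|$ be the size of the Young diagram of $\lambda$. For $D\in\D^W(\lm)$ we have $\area(D)-\tiles(D)=(a+b)j$ for an integer $j\ge0$, which vanishes only if all tiles are single cells. Then $\art(D)=|\lambda|-|\mu|-aj$. So the generating function has degree $|\lambda|$, and if $|\lambda|\ge1$ the coefficient of $q^{|\lambda|-1}$ is $1$. The coefficient of $q$ counts the tilings with exactly one cell, so it is the number of factors $du$. If there are two or more such factors, the polynomial is not palindromic, and hence is not a quotient of products of $q$-integers.

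If there is at most one such factor, the Young diagram of $\lambda$ is a rectangle. Then $T_p=0$ whenever $\lambda_p\lambda_{p+1}=ud$, so every block has capacity $0$ and all tiles are single cells. The generating function is therefore a $q$-binomial coefficient.
\end{proof}

\end{document}
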